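\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vo}{v_\emptyset}

\begin{document}

\title[Parabolic subgroups and nearest points]{Parabolic subgroups of two-dimensional Artin groups and nearest points in the Deligne complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blufstein's theorem that, in a $(2,2)$-free two-dimensional Artin group, every intersection of parabolic subgroups is parabolic. Each parabolic subgroup is the stabilizer of a convex subcomplex of the Deligne complex. If two such subcomplexes are disjoint, the points of one that are nearest to the other form a set of diameter at most $2$. The intersection of the two subgroups then fixes a segment, and is trivial or a cyclic parabolic subgroup. With one more step, the argument covers all two-dimensional Artin groups.
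\end{abstract}

\maketitle

\section{Introduction}

Fix a finite simple graph $\Gamma$ with vertex set $S$, in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq 2$. The associated \textit{Artin group} is
$$A_S=\langle S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}} \text{ for each edge } \{s,t\} \text{ of }\Gamma\rangle.$$
We call $A_S$ \textit{two-dimensional} if the labels $p,q,r$ of each triangle of $\Gamma$ satisfy $\frac1p+\frac1q+\frac1r\leq 1$, and \textit{$(2,2)$-free} if no vertex of $\Gamma$ lies on two edges labeled $2$.

For $T\subseteq S$, let $A_T$ be the subgroup generated by $T$, and let $\Gamma_T$ be the full subgraph on $T$. A \textit{parabolic subgroup} is a conjugate of some $A_T$. Van der Lek \cite{V} proved that $A_T$ is the Artin group of $\Gamma_T$, and that $A_T\cap A_U=A_{T\cap U}$ for all $T,U\subseteq S$.

The corresponding question for conjugates is whether intersections of parabolic subgroups are parabolic. It was answered positively for right-angled Artin groups in \cite{DKR}, for spherical type in \cite{CGGW}, and for large type by Cumplido, Martin and Vaskou \cite{CMV}. Blufstein extended the last result as follows.

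\begin{thm}[\cite{B}, Theorem 1.3]\label{main}
In a $(2,2)$-free two-dimensional Artin group, the intersection of any family of parabolic subgroups is parabolic.
\end{thm}

The proof in \cite{B} introduces systolic-by-function complexes and establishes a local-to-global theorem for them. It then shows that the Artin complex is of this kind, finds fixed paths in it by means of disk diagrams, and applies a reduction theorem from \cite{CMV}. A recent preprint of OpenAI \cite{O} treats all Artin groups, using a categorical action on complexes of projective modules and a harmonic height function.

In this article we give a short proof of Theorem \ref{main} that uses none of these tools. We work in the classical Deligne complex, which is CAT(0) by a theorem of Charney and Davis \cite{CD}. Apart from this and Van der Lek's theorem, we need only textbook facts. Theorem \ref{main} follows in a few lines from the next statement, which is more precise.

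\begin{thm}\label{sharp}
Let $A_S$ be a $(2,2)$-free two-dimensional Artin group, let $T,U\subseteq S$ and $g,h\in A_S$, and put $H=gA_Tg^{-1}\cap hA_Uh^{-1}$.
\begin{enumerate}
\item If there is an element $k\in gA_T\cap hA_U$, then $H=kA_{T\cap U}k^{-1}$.
\item If $gA_T\cap hA_U=\emptyset$, then $H$ is trivial or is generated by a conjugate of an element of $S$.
\end{enumerate}
\end{thm}

Item (1) is Van der Lek's theorem. In item (2), the two cosets span disjoint convex subcomplexes of the Deligne complex, and $H$ preserves the set $Y$ of points of the first that are nearest to the second. Every segment in $Y$ is a side of a flat rectangle. If the segment is longer than $2$, the right angles of the rectangle produce two edges of $\Gamma$ labeled $2$ with a common vertex. So $Y$ is bounded, $H$ has a fixed point, and what remains is a computation with two generators.

When $Y$ is unbounded, the same rectangles let us move the first subcomplex closer to the second. This gives the following extension, which is also a special case of \cite{O}. It is not needed for Theorem \ref{main}.

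\begin{thm}\label{general}
In every two-dimensional Artin group, the intersection of any family of parabolic subgroups is parabolic.
\end{thm}

Several ingredients come from earlier work. The convex subcomplexes attached to parabolic subgroups were used by Charney \cite{Ch} and by Godelle \cite{G}, who applied their CAT(0) geometry to normalizers and conjugacy. Intersecting stabilizers along a geodesic is Morris-Wright's method for spherical-type parabolic subgroups \cite{MW}. It was developed in \cite{MPV}, and applied to spherical-type parabolic subgroups of two-dimensional Artin groups in \cite{CMM}. Shortest segments between convex subcomplexes of the Deligne complex appear in \cite{MP,M}. What we add is the analysis of $Y$ in Lemma \ref{corner} and Proposition \ref{bounded}, and its continuation in the proof of Theorem \ref{general}. It reduces arbitrary parabolic subgroups to stabilizers of points.

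Section \ref{cat} collects the CAT(0) geometry that we need, Section \ref{deligne} describes the Deligne complex, and Section \ref{parabolic} contains the proofs of the theorems.

\section{CAT(0) complexes}\label{cat}

Let $X$ be a piecewise Euclidean CAT(0) complex of dimension at most $2$, with finitely many isometry types of cells. Then $X$ is complete and the link of each point is a metric graph. The angle between two geodesics issuing from a point is the minimum of $\pi$ and the distance between their directions in the link. We use the following facts from \cite{BH}.

\begin{itemize}
\item[(a)] A geodesic of length at most $\ell$ is a concatenation of at most $N(\ell)$ segments, each contained in a cell (I.7.28).
\item[(b)] A connected subcomplex $C$ is convex if, for every $x\in C$, each embedded path in $Lk_X(x)$ of length less than $\pi$ with both ends in $Lk_C(x)$ lies in $Lk_C(x)$. Indeed, $C$ is then locally convex (I.7.39), and II.4.14 applies.
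\item[(c)] If $C$ is nonempty, closed and convex, then $d(\cdot,C)$ is a convex function, and each $x\in X$ has a unique nearest point $p\in C$, its \textit{projection}. If $x\neq p$ and $q\in C\setminus\{p\}$, then $\angle_p(x,q)\geq\frac\pi2$ (II.2.4, II.2.5).
\item[(d)] If the angles of a geodesic quadrilateral add up to at least $2\pi$, then they add up to $2\pi$ and its convex hull is isometric to a convex Euclidean quadrilateral (II.2.11).
\item[(e)] A group of isometries that preserves a nonempty bounded closed convex set fixes a point of that set (II.2.8).
\end{itemize}

Let $C,C'$ be disjoint nonempty convex subcomplexes of $X$. Put
$$Y=Y(C,C')=\{y\in C\mid d(y,C')=d(C,C')\},$$
and write $y'$ for the projection of $y$ to $C'$. The next lemma is standard; for the fact that $Y\neq\emptyset$, compare \cite[Lemma 5.1]{MP}.

\begin{lem}\label{nearest}
The set $Y$ is nonempty, closed and convex. For $y\in Y$, the segment $[y,y']$ is nontrivial and meets $C$ only at $y$. For distinct $y,z\in Y$, the points $y,z,z',y'$ are the corners of a flat rectangle.
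\end{lem}

\begin{proof}
Let $\delta=d(C,C')$. By (a), each geodesic from $C$ to $C'$ of length at most $\delta+1$ lies in a connected subcomplex $L$ that is a union of a bounded number of cells. Up to cellular isometry there are finitely many triples $(L,L\cap C,L\cap C')$. In each of them the distance within $L$ from $L\cap C$ to $L\cap C'$ is attained, by compactness. Since $\delta$ is the infimum of these finitely many numbers, it is attained too. Hence $Y\neq\emptyset$ and $\delta>0$. By (c), $Y$ is closed and convex.

If $y\in Y$, then $y$ is the projection of $y'$ to $C$. This gives the second assertion, and shows that $y'\neq z'$ for $z\in Y\setminus\{y\}$. By (c), all four angles of the quadrilateral $y,z,z',y'$ are at least $\frac\pi2$. By (d), it spans a flat rectangle.
\end{proof}

\section{The Deligne complex}\label{deligne}

From now on $A_S$ is two-dimensional. We recall the complex of \cite{CD}, with its triangles merged in pairs.

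Take a point $\vo$ and, for each $s\in S$, an edge $e_s=[\vo,v_s]$ of length $1$. For each edge $\{s,t\}$ of $\Gamma$, attach along $e_s\cup e_t$ a Euclidean kite $K_{st}$ with consecutive vertices $\vo,v_s,v_{st},v_t$, whose angles at these vertices are
$$\pi-\frac{\pi}{m_{st}},\qquad \frac\pi2,\qquad \frac{\pi}{m_{st}},\qquad \frac\pi2.$$
Call the resulting complex $K$. For $x\in K$, let $R(x)$ be the set of $s\in S$ such that $x=v_s$ or $x$ lies on a side $[v_s,v_{st}]$. Thus $R(v_{st})=\{s,t\}$, and $|R(x)|\leq 1$ at all other points.

\begin{definition}
The \textit{Deligne complex} is $D=(A_S\times K)/\sim$, where $(g,x)\sim(h,x)$ whenever $g^{-1}h\in A_{R(x)}$. We write $gx$ for the class of $(g,x)$ and identify $K$ with $1K$.
\end{definition}

The group $A_S$ acts on $D$ by isometries, and the stabilizer of $gx$ is $gA_{R(x)}g^{-1}$. Let $E\subseteq D$ be the graph formed by the vertices $g\vo$ and the edges $ge_s$. The links in $D$ of the points of $E$ can be read off from the definition.

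\begin{itemize}
\item The link of $\vo$ is $\Gamma$. The vertex $s$ is the direction of $e_s$, and the edge $\{s,t\}$ has length $\pi-\frac{\pi}{m_{st}}$. This is at least $\frac\pi2$, with equality exactly when $m_{st}=2$.
\item The link of $v_s$ is a complete bipartite graph with edges of length $\frac\pi2$. One class of vertices consists of the directions of the edges $s^je_s$ with $j\in\Z$, and the other of the directions of the sides $[v_s,v_{st}]$.
\item The link of an interior point of $e_s$ consists of two poles joined by arcs of length $\pi$, one for each kite $K_{st}$.
\end{itemize}

\begin{thm}[\cite{CD}, Proposition 4.4.5]\label{cd}
The complex $D$ is CAT(0).
\end{thm}

The proof is a check of the link condition in the simply connected complex $D$. At $\vo$ this condition is the inequality that defines two-dimensionality. At $v_{st}$ it says that cycles in the link have at least $2m_{st}$ edges, which is a lemma of Appel and Schupp \cite{AS} that is also needed in \cite{CMV,B}.

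For $T\subseteq S$, let $K_T$ be the union of $\vo$, the edges $e_s$ and the kites $K_{st}$ with $s,t\in T$. Put $D_T=A_TK_T$. We call the translates $gD_T$ \textit{standard subcomplexes}. Since $R(x)\subseteq T$ for $x\in K_T$, for all $g\in A_S$ and $x\in K$ we have
\begin{equation}\label{member}
gx\in D_T\quad\Longleftrightarrow\quad g\in A_T\ \text{ and }\ x\in K_T.
\end{equation}
It follows that the stabilizer of $gD_T$ is $gA_Tg^{-1}$, and that it contains the stabilizer of every point of $gD_T$. It also follows that $gD_T$ meets $hD_U$ if and only if $gA_T$ meets $hA_U$.

The convexity in the next lemma is known \cite{Ch,G}; we include the short proof.

\begin{lem}\label{convex}
The subcomplex $D_T$ is convex. A cell that is not contained in $D_T$ meets $D_T$ only in points of $E$.
\end{lem}

\begin{proof}
A cell of $K$ that is not in $K_T$ can meet $K_T$ only in $\vo$ and the edges $e_s$. By \eqref{member}, this gives the second assertion.

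The subcomplex $D_T$ is connected, because $K_T$ is connected and meets $sK_T$ for each $s\in T$. We check condition (b). At points of $D_T$ outside $E$, the links in $D_T$ and in $D$ agree. At $\vo$, and at $v_s$ for $s\in T$, the link in $D_T$ is a full subgraph of a simple graph whose edges have length at least $\frac\pi2$. An embedded path that leaves this subgraph and returns crosses at least two edges, so it has length at least $\pi$. At an interior point of $e_s$, such a path crosses a whole arc of length $\pi$. The remaining points are $A_T$-translates of these.
\end{proof}

\section{Parabolic subgroups}\label{parabolic}

The \textit{height} is the homomorphism $A_S\to\Z$ that sends each element of $S$ to $1$. We begin with a well-known property of two-generator Artin groups; compare the discussion of standard trees in \cite{M}.

\begin{lem}\label{dihedral}
Let $\{s,t\}$ be an edge of $\Gamma$, and let each of $a,b$ be conjugate in $A_{\{s,t\}}$ to $s$ or $t$. If $\langle a\rangle\cap\langle b\rangle\neq 1$, then $a=b$.
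\end{lem}

\begin{proof}
Comparing heights, $a^k=b^k$ for some $k\neq 0$. Put $m=m_{st}$ and $u=st$.
\begin{itemize}
\item If $m=2n$, then $A_{\{s,t\}}=\langle s,u\mid su^n=u^ns\rangle$ and $t=s^{-1}u$. The element $c=u^n$ is central, and the quotient by $\langle c\rangle$ is $\Z*\Z/n$.
\item If $m=2n+1$, then $A_{\{s,t\}}=\langle w,u\mid w^2=u^m\rangle$, with $s=u^{-n}w$ and $t=w^{-1}u^{n+1}$. The element $c=u^m$ is central, and the quotient by $\langle c\rangle$ is $\Z/2*\Z/m$.
\end{itemize}
In both cases the images of $s$ and $t$ have infinite order. In a free product of cyclic groups, an element of infinite order has infinite cyclic centralizer \cite[Section 4.1]{MKS}. So the images of $a$ and $b$ lie in one infinite cyclic group and have the same $k$th power. They are therefore equal, that is, $a=bc^j$ for some $j$. Comparing heights gives $j=0$.
\end{proof}

In the next three statements, $C$ and $C'$ are disjoint standard subcomplexes, $H$ is the intersection of their stabilizers, and $Y=Y(C,C')$. After a translation we may assume that $C=D_T$.

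\begin{lem}\label{elliptic}
If $H$ fixes a point of $C$, then $H$ is trivial or is generated by a conjugate of an element of $S$.
\end{lem}

\begin{proof}
If $H$ fixes $x\in C$, it fixes the projection $x'\in C'$, and hence every point of $[x,x']$. Conversely, an element that fixes $x$ and $x'$ stabilizes $C$ and $C'$, by \eqref{member}. So $H$ is the pointwise stabilizer of $[x,x']$.

Cut this segment at points $x=x_0,\dots,x_n=x'$ so that each open piece $(x_{i-1},x_i)$ lies in an open edge or an open kite. The points of the $i$th piece have a common stabilizer $H_i$, and $H=\bigcap_i H_i$. Suppose that $H\neq1$. Then each $H_i$ is generated by a conjugate $a_i$ of an element of $S$.

For $0<i<n$, write $x_i=gz$ with $z\in K$. The cells containing $x_i$ are the cells $gb\sigma$ with $b\in A_{R(z)}$ and $z\in\sigma\subseteq K$. So $g^{-1}a_ig$ and $g^{-1}a_{i+1}g$ are conjugate within $A_{R(z)}$ to elements of $R(z)$. They are equal: this is clear if $|R(z)|=1$, and follows from Lemma \ref{dihedral} if $|R(z)|=2$. Hence $H=\langle a_1\rangle$.
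\end{proof}

By Lemma \ref{nearest}, each point of $Y$ lies in a cell that is not contained in $C$. So $Y\subseteq E$ by Lemma \ref{convex}. The following lemma is the key step.

\begin{lem}\label{corner}
Suppose that $Y$ contains $p=\vo$ and initial segments of two different edges $e_s,e_t$. Then $[p,p']$ starts along an edge $e_r$ with $m_{rs}=m_{rt}=2$.
\end{lem}

\begin{proof}
We have $s,t\in T$. Let $\xi\in Lk_D(p)=\Gamma$ be the direction of $[p,p']$. By Lemma \ref{nearest}, $\xi$ is not in $\Gamma_T$, and it is at distance exactly $\frac\pi2$ from both $s$ and $t$. Every edge of $\Gamma$ has length at least $\frac\pi2$, so $\xi$ is reached from $s$ within a single edge, and likewise from $t$. These two edges are different, since otherwise $\xi$ would lie on the edge $\{s,t\}\subseteq\Gamma_T$. Hence $\xi$ is their common vertex $r$. Both edges then have length $\frac\pi2$, so both are labeled $2$.
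\end{proof}

\begin{prop}\label{bounded}
If $A_S$ is $(2,2)$-free, then $Y$ has diameter at most $2$, and $H$ fixes a point of $C$.
\end{prop}

\begin{proof}
Each edge of $E$ has length $1$ and has a translate of $\vo$ as an endpoint. So a segment in $Y\subseteq E$ of length greater than $2$ has a vertex $a\vo$ in its interior, with $a\in A_T$. After translating by $a^{-1}$, Lemma \ref{corner} gives two edges of $\Gamma$ labeled $2$ with a common vertex, which is excluded. As $Y$ is convex, its diameter is at most $2$. Since $H$ preserves $Y$, it fixes a point of $Y$ by (e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In case (1), $H=k(A_T\cap A_U)k^{-1}=kA_{T\cap U}k^{-1}$. In case (2), the subcomplexes $gD_T$ and $hD_U$ are disjoint, and we apply Proposition \ref{bounded} and Lemma \ref{elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=gA_Tg^{-1}$ and $Q=hA_Uh^{-1}$. Theorem \ref{sharp} shows that
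\begin{equation}\label{drop}
P\cap Q \text{ is equal to } P \text{ or is conjugate to some } A_V \text{ with } |V|<|T|.
\end{equation}
This is immediate except in case (2) when $|T|=1$ and $P\cap Q\neq1$. There both $P$ and $P\cap Q$ are generated by elements of height $1$, so they are equal.

Now take any family of parabolic subgroups. By \eqref{drop}, the intersection of each finite subfamily is parabolic, the empty intersection being $A_S$. Among these intersections choose one, $P$, that is conjugate to $A_T$ with $|T|$ as small as possible. By \eqref{drop}, $P\cap Q=P$ for every member $Q$ of the family. So $P$ is the intersection of the whole family.
\end{proof}

This completes the proof of Blufstein's theorem. We now remove the $(2,2)$-free hypothesis, which was used only in Proposition \ref{bounded}.

\begin{proof}[Proof of Theorem \ref{general}]
It suffices to prove \eqref{drop} for the stabilizers $P,Q$ of standard subcomplexes $C=D_T$ and $C'$. We use induction on $\lceil d(C,C')\rceil$, for all $T$ at once. If $C$ meets $C'$, or if $H=P\cap Q$ fixes a point of $C$, then \eqref{drop} follows as above. So assume that $C$ and $C'$ are disjoint and that $Y$ is unbounded.

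Let $I$ be the set of vertices $a\vo$ that lie in the interior of a segment of $Y$. It is nonempty and $H$-invariant, and after translating by an element of $A_T$ we may assume that $\vo\in I$. For $p=a\vo\in I$, Lemma \ref{corner} gives a generator $r(p)$ such that $[p,p']$ starts along $ae_{r(p)}$. Moreover, $m_{r(p)s}=2$ whenever $Y$ leaves $p$ along $ae_s$. The segment $[p,p']$ contains the whole edge $ae_{r(p)}$, because $C'$ is a subcomplex not containing $p$, and a geodesic running along an edge cannot leave it at an interior point.

We claim that $r(p)$ does not depend on $p$. All translates of $\vo$ on a segment between two points of $I$ belong to $I$, so it suffices to compare two consecutive ones. Up to translation they are $p=\vo$ and $q=s^j\vo$ with $j\neq0$. Put $r=r(p)$ and $\tilde r=r(q)$. In the rectangle $p,q,q',p'$, the side $[p,q]$ has length $2$ and midpoint $v_s$. The points $v_r$ and $s^jv_{\tilde r}$ lie on the two adjacent sides, at distance $1$ from $p$ and $q$. So the segments from $v_s$ to these two points form a right angle. These segments are diagonals of the squares $K_{sr}$ and $s^jK_{s\tilde r}$, so their directions are the midpoints of two edges of $Lk_D(v_s)$. As the midpoints are at distance $\frac\pi2$, the two edges share a vertex. That is, the squares share a side at $v_s$. Since $e_s\neq s^je_s$, this side is $[v_s,v_{sr}]=[v_s,v_{s\tilde r}]$. Hence $r=\tilde r$, which proves the claim.

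Let $r$ be the common value and put $T'=\{s\in T\mid m_{rs}=2\}$. For $h\in H$ we have $h\vo\in I$. Consecutive translates of $\vo$ on $[\vo,h\vo]$ have the form $a\vo$ and $as^j\vo$ with $s\in T'$. Since $\vo$ has trivial stabilizer, $h\in A_{T'}$. Therefore $P\cap Q=A_{T'}\cap Q$.

Finally, follow the segment from $\vo$ to its projection to $C'$. It runs along $e_r$ to $v_r$. It does not stop there, because by \eqref{member} a standard subcomplex containing $v_r$ contains $\vo$. In the complete bipartite graph $Lk_D(v_r)$, the only directions at distance at least $\pi$ from that of $e_r$ are those of the edges $r^ke_r$ with $k\neq0$. So the segment continues along such an edge and, as before, reaches its other end $r^k\vo$. The standard subcomplex $C''=r^kD_{T'}$ contains this point, so
$$d(C'',C')\leq d(C,C')-2.$$
Its stabilizer is $r^kA_{T'}r^{-k}=A_{T'}$. By induction, after translating by $r^{-k}$, the group $A_{T'}\cap Q$ is equal to $A_{T'}$ or is conjugate to some $A_V$ with $|V|<|T'|$. As $T'\subseteq T$, this gives \eqref{drop}.
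\end{proof}

\begin{remark}
The argument also recovers the fixed-path statement \cite[Theorem 1.2]{B}. The simplices of the Artin complex are the cosets $gA_R$ with $R\subsetneq S$, ordered by reverse inclusion, and an element that preserves a simplex fixes it pointwise. Let $A_S$ be $(2,2)$-free with $|S|\geq3$, and let $a$ fix two vertices $gA_T$ and $hA_U$. If these cosets meet, the vertices are equal or span an edge fixed by $a$. Otherwise, by Proposition \ref{bounded}, $a$ fixes pointwise a segment from $gD_T$ to $hD_U$. Assign to each point $kz$ of this segment, with $z\in K$, the coset $kA_{R(z)}$. This gives a finite sequence of simplices fixed by $a$, in which consecutive ones are nested. Their union is connected and contains both vertices, so $a$ fixes an edge path between them.
\end{remark}

\begin{thebibliography}{CGGW}

\bibitem[AS]{AS} K. Appel and P. Schupp, \textit{Artin groups and infinite Coxeter groups}, Invent. Math. 72 (1983), 201--220.

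\bibitem[B]{B} M. A. Blufstein, \textit{Parabolic subgroups of two-dimensional Artin groups and systolic-by-function complexes}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2108.04929.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Ch]{Ch} R. Charney, \textit{The Tits conjecture for locally reducible Artin groups}, Internat. J. Algebra Comput. 10 (2000), 783--797.

\bibitem[CD]{CD} R. Charney and M. Davis, \textit{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995), 597--627.

\bibitem[CMM]{CMM} R. Charney, A. Martin and R. Morris-Wright, \textit{Acylindrical hyperbolicity for Artin groups with a visual splitting}, Algebr. Geom. Topol. 26 (2026), 1507--1528.

\bibitem[CGGW]{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses and B. Wiest, \textit{On parabolic subgroups of Artin--Tits groups of spherical type}, Adv. Math. 352 (2019), 572--610.

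\bibitem[CMV]{CMV} M. Cumplido, A. Martin and N. Vaskou, \textit{Parabolic subgroups of large-type Artin groups}, Math. Proc. Cambridge Philos. Soc. 174 (2023), 393--414.

\bibitem[DKR]{DKR} A. Duncan, I. Kazachkov and V. Remeslennikov, \textit{Parabolic and quasiparabolic subgroups of free partially commutative groups}, J. Algebra 318 (2007), 918--932.

\bibitem[G]{G} E. Godelle, \textit{Artin--Tits groups with CAT(0) Deligne complex}, J. Pure Appl. Algebra 208 (2007), 39--52.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass and D. Solitar, \textit{Combinatorial group theory}, Interscience, 1966.

\bibitem[M]{M} A. Martin, \textit{The Tits alternative for two-dimensional Artin groups and Wise's power alternative}, arXiv:2210.06369.

\bibitem[MP]{MP} A. Martin and P. Przytycki, \textit{Acylindrical actions for two-dimensional Artin groups of hyperbolic type}, Int. Math. Res. Not. (2022).

\bibitem[MPV]{MPV} P. M\"oller, L. Paris and O. Varghese, \textit{On parabolic subgroups of Artin groups}, Israel J. Math. 261 (2024), 809--840.

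\bibitem[MW]{MW} R. Morris-Wright, \textit{Parabolic subgroups in FC-type Artin groups}, J. Pure Appl. Algebra 225 (2021); arXiv:1906.07058.

\bibitem[O]{O} OpenAI, \textit{Parabolic intersections in Artin groups}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[V]{V} H. van der Lek, \textit{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\end{thebibliography}

\end{document}
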